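\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aff}{\mathbf{A}^{1,\an}_{k}}

\begin{document}

\title{Spaces of types are angelic, Berkovich surfaces need not be}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poineau proved that Berkovich spaces are Fr\'echet--Urysohn and that the paracompact ones are angelic. We prove the Fr\'echet--Urysohn property for a much finer space, the Stone space of the semianalytic subsets of an affinoid space. It follows for adic spaces and Riemann--Zariski spaces with their constructible topology. We then remove the paracompactness hypothesis for analytifications of separated schemes locally of finite type, and for Hausdorff spaces of relative dimension~$0$ over an angelic space. It cannot be removed in general: over every complete non-Archimedean field, some smooth separated surface is not angelic. If the valuation is non-trivial, such a surface may even contain the first uncountable ordinal as a closed subset.
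\end{abstract}

\maketitle

\section{Introduction}

A Berkovich space over a large field is seldom metrizable, and yet sequences detect most of its topology. This was shown by C.~Favre over fields of Laurent series (\emph{cf.}~\cite{Fav15}) and by J.~Poineau over an arbitrary field (\emph{cf.}~\cite{Poi13}, \S 5). Poineau's theorem has two parts. First, every analytic space is Fr\'echet--Urysohn: the closure of a subset consists of the limits of its sequences. Second, every \emph{paracompact} analytic space is angelic: in addition, a subset all of whose sequences have a cluster point is relatively compact. In this text, we strengthen the first part and decide whether the second holds without paracompactness.

The Berkovich topology forgets how a point is approached. Knowing that a sequence tends to the origin of a bidisc, for instance, says nothing about which of two functions vanishing there is the smaller along the sequence. This information is kept by the Stone space~$S(X)$ of the semianalytic subsets of an affinoid space~$X$, whose points we call types. We prove that \emph{$S(X)$ is a Fr\'echet--Urysohn space} (Theorem~\ref{thm:types}). Thus any ultrafilter on a subset~$E$ of~$X$ may be replaced by a sequence in~$E$ that eventually decides each inequality $|f|\le r|g|$ between analytic functions in the same way. As~$X$ is a quotient of~$S(X)$, this contains the first part of Poineau's theorem. It also gives the same property for adic spaces and Riemann--Zariski spaces, with their constructible topology.

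As for the second part, we prove that \emph{the analytification of a separated scheme locally of finite type over an affinoid algebra is angelic} (Theorem~\ref{thm:schemes}), and that \emph{a Hausdorff space that maps to an angelic space with fibres of dimension~$0$ is angelic} (Theorem~\ref{thm:reldim}). No countability assumption is made. One would like to conclude that all Hausdorff analytic spaces are angelic, but this is false: \emph{over every field there is a smooth separated surface that is not angelic} (Theorem~\ref{thm:psi}). This surface is a relative curve over the affine line, so the bound on the dimension of the fibres is optimal. When the valuation is non-trivial, \emph{a sequentially compact subset of a smooth separated surface need not even be compact} (Corollary~\ref{cor:omega}).

Let us mention the closest earlier results. Favre proved the Fr\'echet--Urysohn property of Riemann--Zariski spaces for the Zariski topology, which is coarser than the constructible one (\emph{cf.}~\cite{Fav15}, \S 3). For a countable set of points and polynomial inequalities, approximation by sequences follows from P.~Simon's work on NIP formulas (\emph{cf.}~\cite{Sim15}, \S 2.4), which builds on that of Bourgain, Fremlin and Talagrand. Theorem~\ref{thm:types} deals with arbitrary sets and with analytic functions. Non-paracompact surfaces are classical, over~$\mathbf{C}$ (\emph{cf.}~\cite{CR53}) and over non-Archimedean fields (\emph{cf.}~\cite{Tem15}, \S 4.3). However, the usual non-Archimedean examples are open subsets of compact spaces or come from schemes, so they are angelic.

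In Section~\ref{sec:types}, we show that a type is determined by its restriction to a vector space of countable dimension. In Section~\ref{sec:seq}, orthogonal bases reduce the convergence of types to linear algebra over the residue field. The use of valuation ideals in these two sections is borrowed from Favre, and that of countable fields of definition from Favre and Poineau. Section~\ref{sec:angelic} contains the applications to non-paracompact spaces. The counterexamples are built in Section~\ref{sec:surfaces}, by gluing thin strips that overlap in the middle and move apart at their ends.

\medskip
\noindent\textbf{Notation}

The field~$k$ is complete for a non-Archimedean absolute value, possibly trivial. Analytic spaces are those of~\cite{Ber93}. They are locally path-connected, and the Hausdorff ones are locally compact. We fix a spherically complete valued extension~$K$ of~$k$ with $|K^*|=\R_{+}^*$, and write~$\tilde K$ for its residue field. For every $k$-analytic space~$X$, the map $X_{K}\to X$ is surjective and topologically proper.

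Compact spaces are Hausdorff. The Fr\'echet--Urysohn property passes to subspaces, and to images under continuous surjections between compact spaces. A subset~$E$ of a Hausdorff space~$X$ is \textbf{relatively $\omega$-compact} (resp.\ \textbf{$\omega$-compact}) if every sequence in~$E$ has a cluster point in~$X$ (resp.\ in~$E$). The space~$X$ is \textbf{angelic} if every relatively $\omega$-compact subset has a compact closure, made up of limits of its sequences. Subspaces of an angelic space are angelic, and its $\omega$-compact subsets are compact. For analytic spaces, only the compactness of the closure has to be checked.

\section{Types and their valuations}\label{sec:types}

In this section, $X=\Mc(\As)$ is a $k$-affinoid space. We describe its types by a countable amount of linear data.

\begin{defi}
A subset of~$X$ is \textbf{semianalytic} if it lies in the Boolean algebra generated by the sets $\{|f|\le r|g|\}$, with $f,g\in\As$ and $r\in\R_{+}$. A \textbf{type} is an ultrafilter of this algebra. The set~$S(X)$ of types is a compact space, in which the clopen sets $\{t \mid \Sigma\in t\}$, for $\Sigma$ semianalytic, form a basis.
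\end{defi}

We identify a point of~$X$ with the type formed by the semianalytic sets that contain it. The inclusion $X\subset S(X)$ is not continuous in general.

Let $t\in S(X)$ and extend it to an ultrafilter on the set~$X$. For $f\in\As$, let~$|f|_{t}$ be the class of $(|f(x)|)_{x\in X}$ in the corresponding ultrapower of~$\R$, which is an ordered field containing~$\R$. The map~$|.|_{t}$ is multiplicative and ultrametric, extends the absolute value of~$k$, and satisfies $|f|_{t}\le\|f\|$. Moreover,
\[|f|_{t}\le r|g|_{t} \iff \{|f|\le r|g|\}\in t.\]
Taking standard parts gives a continuous map $S(X)\to X$, which is the identity on~$X$.

\begin{lem}\label{lem:ideals}
Let $t\in S(X)$. For $f\in\As$, consider the ideal
\[I_{f}=\{g\in\As \mid |g|_{t}\le C|f|_{t} \text{ for some } C\in\R_{+}^*\}.\]
There are only countably many distinct ideals~$I_{f}$.
\end{lem}
\begin{proof}
Let~$\p$ be the prime ideal of the elements~$g$ such that~$|g|_{t}$ has standard part~$0$. If $h\notin\p$ and $hg\in I_{f}$, then $g\in I_{f}$. Hence~$I_{f}$ is determined by~$I_{f}\As_{\p}$.

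The ideals~$I_{f}\As_{\p}$ form a chain, which is well ordered by reverse inclusion since~$\As_{\p}$ is Noetherian. If it were uncountable, it would contain a strictly decreasing family $(J_{\alpha})_{\alpha<\omega_{1}}$. For each~$n$, the ring $\As_{\p}/\p^n\As_{\p}$ is Artinian, so $J_{\alpha}+\p^n\As_{\p}$ is eventually constant. Beyond some countable ordinal, this holds for all~$n$ at once. By Krull's theorem, $J_{\alpha}=\bigcap_{n}(J_{\alpha}+\p^n\As_{\p})$ is then eventually constant, a contradiction.
\end{proof}

We say that two types~$s$ and~$t$ \textbf{agree} on a subset~$V$ of~$\As$ if, for all $f,g\in V$, the inequalities $|f|_{s}\le|g|_{s}$ and $|f|_{t}\le|g|_{t}$ are equivalent.

\begin{prop}\label{prop:determined}
Assume that $k=K$ and let $t\in S(X)$. There is a vector subspace~$V$ of~$\As$, of countable dimension, such that~$t$ is the only type that agrees with~$t$ on~$V$.
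\end{prop}
\begin{proof}
Let~$P$ be a dense finitely generated subalgebra of~$\As$. Choose finitely many generators of each of the ideals of Lemma~\ref{lem:ideals}, and let~$V$ be the $P$-module spanned by all of them. Let~$s$ agree with~$t$ on~$V$.

Let $f\in\As$ and let $g_{1},\dots,g_{m}$ be the chosen generators of~$I_{f}$. Write $f=\sum a_{i}g_{i}$, and take $C\in\R_{+}^*$ such that $|g_{i}|_{t}\le C|f|_{t}$ for all~$i$. Choose $b_{i}\in P$ with $\|a_{i}-b_{i}\|\le 1/(2C)$ and set $f'=\sum b_{i}g_{i}\in V$. Every type~$u$ satisfies
\[|f-f'|_{u}\le \frac{1}{2C}\max_{i}|g_{i}|_{u}.\]
Taking $u=t$, we get $|f'|_{t}=|f|_{t}$, hence $|g_{i}|_{t}\le C|f'|_{t}$. As $C\in|K^*|$, these last inequalities also hold for~$s$. Taking $u=s$, we now get $|f-f'|_{s}\le |f'|_{s}/2$, hence $|f|_{s}=|f'|_{s}$.

So every element of~$\As$ has the same value as an element of~$V$, for~$s$ and~$t$ simultaneously. It follows that~$s$ and~$t$ agree on~$\As$. Since $|K^*|=\R_{+}^*$, they are equal.
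\end{proof}

The next lemma is the classical existence of separated bases over a maximally complete field (\emph{cf.}~\cite{HHM08}, Chapter~12). We include the proof.

\begin{lem}\label{lem:basis}
Assume that $k=K$ and let $t\in S(X)$. Every finite-dimensional subspace of~$\As$ has a \textbf{$t$-orthogonal} basis, that is, a basis $(e_{i})$ such that $|\sum c_{i}e_{i}|_{t}=\max|c_{i}||e_{i}|_{t}$ for all $c_{i}\in K$.
\end{lem}
\begin{proof}
Suppose that~$W$ has such a basis and let $v\notin W$. For $w\in W$, the sets
\[\{w'\in W \mid |v-w'|_{t}\le|v-w|_{t}\}=\{w'\in W \mid |w'-w|_{t}\le|v-w|_{t}\}\]
form a chain. In the given basis, each is a product of subsets of~$K$, every factor being a point, an open or closed disc, or~$K$. By spherical completeness, they have a common element~$w_{0}$. The vector $e=v-w_{0}$ satisfies $|e+w|_{t}\ge|e|_{t}$ for all $w\in W$, and therefore $|e+w|_{t}=\max(|e|_{t},|w|_{t})$. We add it to the basis and conclude by induction.
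\end{proof}

\section{Sequences of types}\label{sec:seq}

We now construct convergent sequences. It will be useful to do so through a form of G.~Gruenhage's game (\emph{cf.}~\cite{Gru76}), in which countable sets are played instead of points.

\begin{defi}
A point~$t$ of a topological space is a \textbf{$W$-point} if there is a rule that assigns a neighbourhood~$O_{n}$ of~$t$ to each finite sequence $(E_{0},\dots,E_{n-1})$ of non-empty countable subsets, for $n\ge0$, with the following property: if $E_{n}\subset O_{n}$ for all~$n$, then every neighbourhood of~$t$ contains~$E_{n}$ for all large~$n$.
\end{defi}

It is equivalent to ask that every sequence $(s_{n})$ with $s_{n}\in E_{n}$ tend to~$t$. A $W$-point in the closure of a set~$E$ is the limit of a sequence in~$E$: take for~$E_{n}$ a single point of $E\cap O_{n}$.

\begin{prop}\label{prop:Wtypes}
Let~$X=\Mc(\As)$ be a $K$-affinoid space. Every point~$t$ of~$S(X)$ is a $W$-point.
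\end{prop}
\begin{proof}
Write the space~$V$ of Proposition~\ref{prop:determined} as an increasing union of finite-dimensional subspaces~$V_{j}$, and choose a $t$-orthogonal basis~$\mathcal{B}_{j}$ of each. After rescaling, we may assume that two vectors of~$\mathcal{B}_{j}$ whose values are non-zero and have a real ratio have the same value. A \emph{block} is a maximal subset of some~$\mathcal{B}_{j}$ whose elements have the same non-zero value. There are countably many blocks. We consider two kinds of clopen conditions on a type~$s$, all satisfied by~$t$.

\emph{First kind.} For $e,e'\in\mathcal{B}_{j}$ and $r\in\R_{+}$, we ask that $|e|_{s}\le r|e'|_{s}$ have the same truth value as $|e|_{t}\le r|e'|_{t}$. For fixed~$e$ and~$e'$, the numbers~$r$ for which the latter is true form a final segment of~$\R_{+}$. This segment has a countable coinitial subset, and its complement has a countable cofinal subset. Hence there is a countable set~$\mathcal{C}$ of conditions of the first kind such that every condition of the first kind is implied by a member of~$\mathcal{C}$.

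\emph{Second kind.} Let~$B$ be a block. For $a\in\tilde K^B$, set $f_{a}=\sum_{e\in B}\hat a_{e}e$, where $\hat a_{e}\in K$ lifts~$a_{e}$. Set
\[R_{B}(s)=\{0\}\cup\Big\{a\in\tilde K^B \;\Big|\; |f_{a}|_{s}<\max_{e\in B}|e|_{s}\Big\}.\]
This is a vector subspace of~$\tilde K^B$, independent of the lifts. For $a\ne0$, the condition~$(B,a)$ is that $a\notin R_{B}(s)$, that is, $|f_{a}|_{s}=\max_{e\in B}|e|_{s}$.

Let us define the rule. Given $E_{0},\dots,E_{n-1}$, choose a countable subfield~$F_{n}$ of~$\tilde K$, containing the fields chosen before, over which~$R_{B}(s)$ is defined for every block~$B$ and every $s\in E_{0}\cup\dots\cup E_{n-1}$. Enumerate in a list~$L_{n}$ the members of~$\mathcal{C}$ and the conditions~$(B,a)$ with $a\in F_{n}^B\setminus\{0\}$. Let~$O_{n}$ be defined by the first~$n$ conditions of each of $L_{0},\dots,L_{n}$.

Suppose that $s_{n}\in E_{n}\subset O_{n}$ for all~$n$, and set $F=\bigcup F_{n}$. Each condition of the first kind holds for~$s_{n}$ when~$n$ is large, and so does each condition~$(B,a)$ with $a\in F^B\setminus\{0\}$. Now let $a\in\tilde K^B$ be any non-zero vector. Write $a=\sum\lambda_{i}a_{i}$, where the $\lambda_{i}\in\tilde K$ are linearly independent over~$F$, the~$a_{i}$ lie in~$F^B$, and $a_{1}\ne0$. The space~$R_{B}(s_{n})$ is cut out by linear equations over~$F$, so if it contains~$a$, it contains~$a_{1}$. This happens for finitely many~$n$ only. Thus every condition of either kind holds for~$s_{n}$ when~$n$ is large.

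Let $f=\sum_{e\in\mathcal{B}_{j}}c_{e}e\in V_{j}$, and choose $e_{0}\in\mathcal{B}_{j}$ with $|f|_{t}=|c_{e_{0}}e_{0}|_{t}$. We claim that
\[|f|_{s_{n}}=|c_{e_{0}}e_{0}|_{s_{n}} \quad\text{for large } n.\]
Indeed, for large~$n$, the vectors of~$\mathcal{B}_{j}$ of value~$0$ for~$t$ have value~$0$ for~$s_{n}$, and the vectors of a block $B\subset\mathcal{B}_{j}$ all have the same value for~$s_{n}$. By a condition of the second kind, the component $f_{B}=\sum_{e\in B}c_{e}e$ then satisfies $|f_{B}|_{s_{n}}=|c_{e}e|_{s_{n}}$, where $e\in B$ is such that~$|c_{e}|$ is maximal. By our rescaling, the non-zero components have pairwise distinct values for~$t$. By conditions of the first kind, their values for~$s_{n}$ are eventually in the same strict order. The claim follows.

The claim reduces the comparison of two elements of~$V$ to a condition of the first kind. Therefore every cluster point of~$(s_{n})$ agrees with~$t$ on~$V$, and so equals~$t$. As~$S(X)$ is compact, $(s_{n})$ tends to~$t$.
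\end{proof}

\begin{thm}\label{thm:types}
For every $k$-affinoid space~$X$, the compact space~$S(X)$ is Fr\'echet--Urysohn. In particular, it is angelic and sequentially compact.
\end{thm}
\begin{proof}
Since $X_{K}\to X$ is surjective, taking preimages embeds the Boolean algebra of semianalytic subsets of~$X$ in that of~$X_{K}$. By duality, we get a continuous surjection $S(X_{K})\to S(X)$, and Proposition~\ref{prop:Wtypes} applies to its source.
\end{proof}

\begin{rem}
The proof in~\cite{Poi13} descends to a metrizable space. In~$S(X)$, even the closure of a countable set may fail to be metrizable. Let~$X$ be the unit disc and~$\eta_{r}$ the Gauss point of radius~$r$. On the closure of $\{\eta_{r}\mid r\in\Q,\ 0<r<1\}$, the conditions $|T|\le r$ with~$r$ real define uncountably many clopen sets.
\end{rem}

\begin{cor}
Assume that the valuation of~$k$ is non-trivial. Every adic space locally of finite type over $\mathrm{Spa}(k,k^\circ)$ is Fr\'echet--Urysohn, both for the constructible topology and for the usual one.
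\end{cor}
\begin{proof}
We may assume that the space is $Y=\mathrm{Spa}(\As,\As^\circ)$, with~$\As$ strictly affinoid. The trace on $X=\Mc(\As)$ of a constructible subset of~$Y$ is semianalytic. By~\cite{Hub93}, \S 4, every non-empty constructible subset of~$Y$ contains a rigid point, so taking traces is injective. By duality, $Y$ with its constructible topology is a continuous image of~$S(X)$.

In a spectral space, a point~$y$ of the closure of a set~$E$ is a specialization of a point~$y'$ of its constructible closure (\emph{cf.}~\cite{Hoc69}, \S 2). A sequence tending to~$y'$ for the constructible topology tends to~$y$ for the usual one.
\end{proof}

\begin{cor}
Let $F/\ell$ be a finitely generated extension of fields. The space of valuation rings of~$F$ containing~$\ell$ is Fr\'echet--Urysohn for the constructible topology.
\end{cor}
\begin{proof}
This space is covered by finitely many clopen sets $Z=\{R\mid\As\subset R\}$, where~$\As$ is a finitely generated $\ell$-algebra with fraction field~$F$. With the trivial norms, $\As$ is $\ell$-affinoid. Set $X=\Mc(\As)$. Recording the pairs $(f,g)$ such that $|f|\le|g|$ gives an embedding of~$Z$ into $\{0,1\}^{\As\times\As}$, and a continuous map from~$S(X)$ to the same space. It suffices to show that the image of~$S(X)$, which is closed, contains~$Z$.

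Let $R\in Z$, and consider finitely many elements $u_{i}\in R$ and $w_{j}\in\mathfrak{m}_{R}$. The localization of the Noetherian ring $\As[u_{i},w_{j}]$ at the centre of~$R$ is dominated by a discrete valuation ring of~$F$, or equals~$F$. This gives a point of~$X$ at which $|u_{i}|\le1$ and $|w_{j}|<1$. Hence~$R$ lies in the closure of the image of~$X$.
\end{proof}

We shall also need the game for the Berkovich topology itself. The proof is a variant of the descent argument of~\cite{Poi13}, \S 5.

\begin{prop}\label{prop:Wpoints}
Every point~$y$ of a $K$-analytic space~$Y$ is a $W$-point.
\end{prop}
\begin{proof}
The point~$y$ has a neighbourhood that is a finite union of affinoid domains~$Y_{j}$ containing~$y$. Rules for the~$Y_{j}$, applied to the sets $(E_{n}\cap Y_{j})\cup\{y\}$, give a rule for~$Y$. Since the property also passes to subspaces, we may assume that~$Y$ is a closed polydisc, with coordinates $T=(T_{1},\dots,T_{p})$.

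Say that $s\in Y$ is defined over a subfield~$\ell$ of~$K$ if, for every~$d$, the space of polynomials of degree at most~$d$ has an $s$-orthogonal basis contained in~$\ell[T]$. By Lemma~\ref{lem:basis}, every point is defined over a countable subfield. At step~$n$, choose a countable non-trivially valued subfield~$\ell_{n}$, containing the previous ones, over which~$y$ and the points of $E_{0},\dots,E_{n-1}$ are defined, and enumerate~$\ell_{n}[T]$. Define~$O_{n}$ by the inequalities $\big||f(s)|-|f(y)|\big|<2^{-n}$, where~$f$ runs through the first~$n$ elements of each of $\ell_{0}[T],\dots,\ell_{n}[T]$.

Suppose that $s_{n}\in E_{n}\subset O_{n}$ for all~$n$, and let~$\ell$ be the closure of $\bigcup\ell_{n}$. Then $|f(s_{n})|\to|f(y)|$ for every $f\in\ell[T]$. Now let $f\in K[T]$ and $c>1$. By~\cite{BGR84}, 2.6.2/3, the $\ell$-vector space spanned by the coefficients of~$f$ has a basis $(\lambda_{i})$ such that $|\sum\mu_{i}\lambda_{i}|\ge c^{-1}\max|\mu_{i}\lambda_{i}|$ for all $\mu_{i}\in\ell$. Write $f=\sum\lambda_{i}f_{i}$ with $f_{i}\in\ell[T]$. If~$s$ is defined over~$\ell$, expanding the~$f_{i}$ in an $s$-orthogonal basis contained in~$\ell[T]$ gives
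\[c^{-1}\max_{i}|\lambda_{i}||f_{i}(s)|\le|f(s)|\le\max_{i}|\lambda_{i}||f_{i}(s)|.\]
This applies to~$y$ and to every~$s_{n}$. Letting~$n$ tend to infinity, then~$c$ to~$1$, we obtain $|f(s_{n})|\to|f(y)|$.
\end{proof}

\section{Applications to non-paracompact spaces}\label{sec:angelic}

In both theorems of this section, the main point is to show that the closure of a relatively $\omega$-compact set is $\omega$-compact. For schemes, types allow us to compare affine charts that are only birational to one another.

\begin{thm}\label{thm:schemes}
Let~$\Xs$ be a separated scheme, locally of finite type over a $k$-affinoid algebra~$\As$. Then $X=\Xs^{\an}$ is angelic.
\end{thm}
\begin{proof}
The space~$X$ is Hausdorff (\emph{cf.}~\cite{Ber93}, \S 2.6). Let $E\subset X$ be relatively $\omega$-compact. It meets only finitely many members of any locally finite family, so it is contained in the analytifications of finitely many irreducible components of~$\Xs$. We may therefore assume that~$\Xs$ is integral. Its Krull dimension is then finite, and we argue by induction on it.

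Let~$\Us$ be a non-empty affine open subset of~$\Xs$. Set $U=\Us^{\an}$ and $Z=X\setminus U$. By induction and the preceding reduction, $Z$ is angelic, so we may assume that $E\subset U$. Embed~$\Us$ as an open subscheme of a closed subscheme~$\Ps$ of~$\mathbf{P}^d_{\As}$. The space~$\Ps^{\an}$ is covered by the affinoid domains $\{|T_{i}|\le|T_{j}| \text{ for all } i\}$. After cutting~$E$ into finitely many pieces, we may assume that it lies in one of them, say~$Y$. Let $\Ps_{0}=\{T_{j}\ne0\}$ be the corresponding affine chart. We regard $U\cap Y$ as a subset of both~$X$ and~$Y$.

\emph{Every point~$q$ of~$X$ has a basis of compact neighbourhoods~$N$ such that $N\cap U\cap Y$ is semianalytic in~$Y$.} Indeed, let~$\Vs$ be an affine open subset of~$\Xs$ with $q\in\Vs^{\an}$. The point~$q$ has a basis of compact neighbourhoods~$N$ defined in~$\Vs^{\an}$ by finitely many inequalities $r_{i}\le|f_{i}|\le r'_{i}$, with $f_{i}\in\mathcal{O}(\Vs)$. The open subset $\Vs\cap\Us\cap\Ps_{0}$ of~$\Ps_{0}$ is a finite union of principal open sets $\{h\ne0\}$. On each of them, we may write $f_{i}=g_{i}/h^m$ with $g_{i}\in\mathcal{O}(\Ps_{0})$. Then $N\cap U\cap Y$ is the union of the subsets of~$Y$ defined by $h\ne0$ and $r_{i}|h^m|\le|g_{i}|\le r'_{i}|h^m|$.

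\emph{The closure~$\bar E$ of~$E$ in~$X$ is $\omega$-compact.} Let $(p_{i})$ be a sequence in~$\bar E$. For each~$i$, choose an ultrafilter on~$E$ that converges to~$p_{i}$ in~$X$. It defines a type $t_{i}\in S(Y)$ in the closure of~$E$. Let~$t$ be a cluster point of~$(t_{i})$. By Theorem~\ref{thm:types}, some sequence $(e_{n})$ in~$E$ tends to~$t$ in~$S(Y)$. This sequence has a cluster point~$q$ in~$X$. Let~$N$ be a neighbourhood of~$q$ as above. The semianalytic set $N\cap U\cap Y$ contains~$e_{n}$ for infinitely many~$n$. Hence it belongs to~$t$, and so to~$t_{i}$ for infinitely many~$i$. For these~$i$ we have $p_{i}\in N$, since~$N$ is closed in~$X$. Thus~$q$ is a cluster point of~$(p_{i})$.

It follows that $\bar E\cap Z$ is $\omega$-compact, hence compact. Let~$G$ be a relatively compact open neighbourhood of it in~$X$. The set $\bar E\setminus G$ is $\omega$-compact and closed in the $\sigma$-compact space~$U$, so it is compact. Therefore~$\bar E$ is compact.
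\end{proof}

\begin{rem}
Following~\cite{CR53}, glue the planes $\operatorname{Spec}\Q_{p}[x,(y-a)/x]$, for $a\in\Q_{p}$, along $\{x\ne0\}$. The resulting scheme is separated, and its analytification is connected and not Lindel\"of. It embeds in no paracompact $\Q_{p}$-analytic space, since the connected components of such a space are second countable.
\end{rem}

We now turn to morphisms. The argument with paths below is inspired by the proof of the Poincar\'e--Volterra theorem.

\begin{thm}\label{thm:reldim}
Let $\varphi : X\to Y$ be a morphism of Hausdorff $k$-analytic spaces whose non-empty fibres have dimension~$0$. If~$Y$ is angelic, so is~$X$.
\end{thm}
\begin{proof}
Extending scalars to~$K$ preserves the Hausdorff property and the dimension of the fibres. Under a proper surjection between locally compact spaces, relative compactness and relative $\omega$-compactness both pass to images and preimages. We may therefore assume that $k=K$. The fibres of~$\varphi$ are discrete.

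Let $E\subset X$ be relatively $\omega$-compact and let $(p_{i})$ be a sequence in~$\bar E$. Since $\varphi(E)$ is relatively compact, the sequence $(\varphi(p_{i}))$ has a cluster point~$y$. We use the rule at~$y$ given by Proposition~\ref{prop:Wpoints}. Given~$O_{n}$, choose~$i_{n}$, larger than the previous indices, such that $\varphi(p_{i_{n}})$ is interior to~$O_{n}$. As~$X$ is locally path-connected, some path in $\varphi^{-1}(O_{n})$ joins~$p_{i_{n}}$ to a point $e_{n}\in E$. Let~$C_{n}$ be its image, and take for~$E_{n}$ a countable dense subset of~$\varphi(C_{n})$. Since~$y$ has a basis of closed neighbourhoods, every neighbourhood of~$y$ contains~$\varphi(C_{n})$ for large~$n$.

Let $q\in X$ be a cluster point of~$(e_{n})$. Then $\varphi(q)=y$. Let~$N$ be any compact neighbourhood of~$q$ such that $N\cap\varphi^{-1}(y)=\{q\}$, and let~$\partial N$ be its topological boundary. The compact set $\varphi(\partial N)$ does not contain~$y$, so~$C_{n}$ misses~$\partial N$ for large~$n$. For infinitely many~$n$, the connected set~$C_{n}$ meets~$N$ and misses~$\partial N$, so it lies in~$N$. Hence~$q$ is a cluster point of~$(p_{i})$, and~$\bar E$ is $\omega$-compact.

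Every closed subset of~$\bar E$ now has an $\omega$-compact, hence compact, image in~$Y$. The fibres of $\bar E\to\varphi(\bar E)$ are discrete and $\omega$-compact, hence finite. This map is thus closed, with finite fibres and compact target, and~$\bar E$ is compact.
\end{proof}

Combining these two theorems with the paracompact case (\cite{Poi13}, \S 5), we obtain the following statement.

\begin{cor}
Let~$X$ be a Hausdorff $k$-analytic space. Assume that it has a morphism with fibres of dimension at most~$0$ to a paracompact space, or to the analytification of a separated scheme locally of finite type over an affinoid algebra. Then every subset of~$X$ is angelic.
\end{cor}

\section{Surfaces that are not angelic}\label{sec:surfaces}

We shall glue smooth separated surfaces~$U_{i}$ along open subsets (\emph{cf.}~\cite{Ber93}, \S\S 1.3--1.4). The result is separated, hence Hausdorff, as soon as the graph of each transition map is a closed analytic subspace of $U_{i}\times U_{j}$. Our graphs will be finite disjoint unions of closed analytic subspaces of open subsets of $U_{i}\times U_{j}$, so it will suffice to check that each piece is topologically closed.

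We write~$D(r)$ for the open disc of centre~$0$ and radius~$r$. If the valuation of~$k$ is trivial, set $\rho=1$ and $\eps=1/2$. Otherwise, fix $\pi\in k$ and $\rho\in\R$ such that $0<|\pi|<\rho<1$ and $\log\rho/\log|\pi|$ is irrational, and set $\eps=|\pi|\rho$. In both cases, set $D=D(\rho)$.

\begin{lem}\label{lem:strips}
There are analytic functions~$f_{c}(u)$ on~$D$, for $c\in\{0,1\}^{\N}$, such that
\begin{enumerate}[\it i)]
\item $|f_{c}(u)|=|u|$ at every point of~$D$;
\item for $c\ne c'$, the subset $\{|f_{c}-f_{c'}|\le\eps\}$ of~$D$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
There are integers $2\le j_{0}<j_{1}<\cdots$ and elements $b_{i}\in k$ such that the numbers $|b_{i}|\rho^{j_{i}}$ form a non-increasing sequence in $(\eps,\rho]$. If the valuation is trivial, take $b_{i}=1$. Otherwise, use the fact that the numbers $|\pi|^m\rho^j$, with $m\in\mathbf{Z}$ and~$j$ larger than a given bound, are dense in~$\R_{+}^*$. Set
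\[f_{c}(u)=u+\sum_{i\ge0}c_{i}b_{i}u^{j_{i}}.\]
For $0<|u|<\rho$, the sequence $|u|, |b_{0}u^{j_{0}}|, |b_{1}u^{j_{1}}|,\dots$ decreases strictly to~$0$. This gives~{\it i)}. It also gives $|f_{c}-f_{c'}|=|b_{i}||u|^{j_{i}}$, where~$i$ is the first index at which~$c$ and~$c'$ differ. Since $|b_{i}|\rho^{j_{i}}>\eps$, the set in~{\it ii)} is a closed disc of radius less than~$\rho$.
\end{proof}

The first example is modelled on S.~Mr\'owka's topological space (\emph{cf.}~\cite{Mro54}).

\begin{thm}\label{thm:psi}
There is a connected, smooth and separated $k$-analytic surface~$X$, with a smooth morphism $X\to\Aff$, that is not angelic. More precisely, $X$ contains a countable set of rigid points that is not relatively compact, although each of its sequences has a subsequence converging in~$X$.
\end{thm}
\begin{proof}
We first choose irreducible polynomials $u_{n}\in k[T]$, for $n\in\N$, such that the open sets $D_{n}=\{|u_{n}|<\rho\}$ of~$\Aff$ are pairwise disjoint, and the zeros~$x_{n}$ of the~$u_{n}$ tend to a point~$x_{\infty}$ outside $\bigcup D_{n}$. If the valuation is non-trivial, take $u_{n}=\pi^{-n}T-1$ and $x_{\infty}=0$. If it is trivial, take distinct monic irreducible polynomials, and let~$x_{\infty}$ be the trivial absolute value of~$k[T]$. Each~$D_{n}$ is connected, and $u_{n}: D_{n}\to D$ is finite.

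By Zorn's lemma, a partition of~$\N$ into infinitely many infinite sets extends to a maximal family~$\mathcal{F}$ of infinite subsets of~$\N$ with pairwise finite intersections. We add~$0$ to each member of~$\mathcal{F}$. We attach to the sets $M\in\mathcal{F}$ pairwise distinct functions~$f_{M}$ from Lemma~\ref{lem:strips}.

Consider the charts
\[W_{n}=D_{n}\times\Aff \quad (n\in\N),\qquad U_{M}=\Aff\times D(\eps)\quad (M\in\mathcal{F}).\]
For $n\in M$, glue the open subset $D_{n}\times D(\eps)$ of~$U_{M}$ into~$W_{n}$ by the open immersion
\[(x,y)\mapsto\big(x,\ y+f_{M}(u_{n}(x))\big).\]
Glue~$U_{M}$ and~$U_{M'}$ exactly where they have the same image in some~$W_{n}$. We obtain a connected smooth surface~$X$, and~$x$ defines a smooth morphism $X\to\Aff$.

Let us check that~$X$ is separated. Distinct charts~$W_{n}$ are disjoint. For $n\in M$, the graph in $U_{M}\times W_{n}$ is given by the global equations $x=x'$ and $y'=y+f_{M}(u_{n}(x'))$. For $M\ne M'$, the graph in $U_{M}\times U_{M'}$ has one piece for each~$n$ in the finite set $M\cap M'$, given by
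\[x=x'\in D_{n},\qquad y-y'=(f_{M'}-f_{M})(u_{n}(x)).\]
As $|y-y'|<\eps$, Lemma~\ref{lem:strips} confines~$x$ to a compact subset of~$D_{n}$. This piece is therefore closed.

Let $a_{n}\in W_{n}$ be the image of~$x_{n}$ under the zero section, and let $p_{M}\in U_{M}$ be the image of~$x_{\infty}$ under the zero section. For $n\in M$, the point~$a_{n}$ also lies on the zero section of~$U_{M}$, because $f_{M}(0)=0$. Hence $(a_{n})_{n\in M}$ tends to~$p_{M}$. By maximality, every infinite subset of~$\N$ has infinite intersection with some $M\in\mathcal{F}$. So every sequence in $E=\{a_{n}\mid n\in\N\}$ has a convergent subsequence.

On the other hand, $\bar E$ contains all the points~$p_{M}$, and~$U_{M}$ is the only chart that contains~$p_{M}$. Thus~$\bar E$ is not covered by finitely many charts.
\end{proof}

\begin{rem}
This shows that Theorem~\ref{thm:reldim} fails for fibres of dimension~$1$, over every field. Products with affine spaces give non-angelic spaces in all dimensions $d\ge2$. The dimension~$2$ is the smallest possible, since Hausdorff curves are paracompact (\emph{cf.}~\cite{LvdP95} for separated rigid curves and~\cite{Duc} in general).
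\end{rem}

One might still hope that $\omega$-compact subsets are always compact. We now rule this out by iterating the construction. The combinatorics of the proof is that of S.~Todorcevic's walks on ordinals (\emph{cf.}~\cite{Tod07}). For totally disconnected manifolds, compare G.~Bergman's transfinite $p$-adic line (\emph{cf.}~\cite{Ser92}).

\begin{thm}\label{thm:universal}
Assume that the valuation of~$k$ is non-trivial. Let~$\Lambda$ be a Hausdorff space of cardinality at most~$2^{\aleph_{0}}$ in which every point has a countable compact neighbourhood. Then~$\Lambda$ is homeomorphic to a closed subset of a smooth separated $k$-analytic surface, consisting of $k$-rational points.
\end{thm}
\begin{proof}
For $n\ge1$, set $\lambda_{n}=\pi^{n^2}$, $\xi_{n}=\pi^{n^2+n}$ and $D_{n}=\{|x-\xi_{n}|<|\xi_{n}|\rho\}$. On~$D_{n}$ we have $|x|=|\xi_{n}|$. These discs are thus pairwise disjoint, and
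\begin{equation}\label{eq:nest}
D_{n}\subset\lambda_{m}D \ \text{ if } n\ge m,\qquad D_{n}\cap\lambda_{m}D=\emptyset \ \text{ if } n<m.
\end{equation}
For $n,m\ge1$ and $c\in\{0,1\}^{\N}$, consider the open immersion
\[\theta_{n,m,c}: D_{n}\times D\to D^2,\qquad (x,y)\mapsto\big(\lambda_{m}u,\ f_{c}(u)+\pi y\big),\quad\text{where } u=x/\xi_{n}-1.\]
Fix an injection $(\alpha,n)\mapsto c(\alpha,n)$ of $\Lambda\times\N$ into $\{0,1\}^{\N}$.

\smallskip
\emph{Step 1: local embeddings.} A countable compact space is metrizable, zero-dimensional and scattered. Hence every $\alpha\in\Lambda$ has a countable compact open neighbourhood~$N(\alpha)$ whose other points have smaller Cantor--Bendixson rank. By induction on the rank of~$\alpha$, we construct the following data.
\begin{enumerate}[\it i)]
\item A partition of $N(\alpha)\setminus\{\alpha\}$ into compact open sets~$I_{\alpha,n}$, for $n\ge1$ (there are none if~$\alpha$ is isolated). The sets $N_{m}(\alpha)=\{\alpha\}\cup\bigcup_{n\ge m}I_{\alpha,n}$ then form a basis of compact open neighbourhoods of~$\alpha$.
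\item For each~$n$, a point $\beta=\beta(\alpha,n)$ and an integer $m=m(\alpha,n)$ such that $I_{\alpha,n}=N_{m}(\beta)$. We set $\theta_{\alpha,n}=\theta_{n,m,c(\alpha,n)}$.
\item A continuous map $\iota_{\alpha}: N(\alpha)\to D^2(k)$ that sends~$\alpha$ to the origin and~$I_{\alpha,n}$ into $D_{n}\times D$, with $\theta_{\alpha,n}\circ\iota_{\alpha}=\iota_{\beta(\alpha,n)}$ on~$I_{\alpha,n}$.
\end{enumerate}

Isolated points require no choice. Let~$\alpha$ be non-isolated, and suppose that the points~$\beta$ of smaller rank have been treated. Write $\iota_{\beta}=(x_{\beta},y_{\beta})$ and set
\[\delta_{\beta}(m)=|\pi|^{-1}\sup_{N_{m}(\beta)}\max\big(|x_{\beta}/\lambda_{m}|,\ |y_{\beta}|\big).\]
Since $|x_{\beta}|\le|\xi_{m}|$ on~$N_{m}(\beta)$ and~$y_{\beta}$ is continuous, $\delta_{\beta}(m)$ tends to~$0$ as~$m$ grows.

For any $\delta>0$, every compact open subset~$L$ of $N(\alpha)\setminus\{\alpha\}$ is a finite disjoint union of sets~$N_{m}(\beta)$ with $\delta_{\beta}(m)<\delta$. Indeed, if~$L$ is not empty, its points have a largest rank, attained at finitely many of them. Remove small disjoint neighbourhoods~$N_{m}(\beta)$ of those points, and conclude by induction on the largest rank.

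Write $N(\alpha)\setminus\{\alpha\}$ as a disjoint union of compact open sets~$L_{j}$, for $j\ge1$. Decompose~$L_{j}$ as above with $\delta=\rho/j$, and enumerate all the pieces. This gives~{\it i)} and~{\it ii)}. The numbers $\delta_{n}=\delta_{\beta(\alpha,n)}(m(\alpha,n))$ are less than~$\rho$ and tend to~$0$. On $I_{\alpha,n}=N_{m}(\beta)$, set
\[u=x_{\beta}/\lambda_{m},\qquad v=\big(y_{\beta}-f_{c(\alpha,n)}(u)\big)/\pi,\qquad \iota_{\alpha}=\big(\xi_{n}(1+u),\ v\big).\]
We have $|u|,|v|\le\delta_{n}$. Hence~$\iota_{\alpha}$ is well defined and continuous at~$\alpha$, and it satisfies~{\it iii)}.

\smallskip
\emph{Step 2: walks.} We regard the pair $(\alpha,n)$ as an edge from~$\alpha$ to~$\beta(\alpha,n)$, with label $(m(\alpha,n),c(\alpha,n))$. A \emph{walk} is a finite, possibly empty, chain of consecutive edges $(\alpha_{i},n_{i})$ such that $n_{i+1}\ge m(\alpha_{i},n_{i})$ for all~$i$. Along a walk, the ranks decrease strictly, and the sets~$I_{\alpha_{i},n_{i}}$ decrease and contain the end point. It follows that there is no walk from~$\alpha$ to~$\gamma$ if $\gamma\notin N(\alpha)$, and exactly one if $\gamma\in N(\alpha)$: at each vertex other than~$\gamma$, one takes the edge whose piece contains~$\gamma$.

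Let $\alpha\ne\alpha'$. A \emph{junction} of~$\alpha$ and~$\alpha'$ is a point $\gamma\in N(\alpha)\cap N(\alpha')$ that is the only common vertex of the walks from~$\alpha$ and~$\alpha'$ to~$\gamma$. There are finitely many junctions. To see this, let $\gamma$ be any point of $N(\alpha)\cap N(\alpha')$, and let~$m$ exceed the integers in the labels of the two walks to~$\gamma$. If $\gamma'\in N_{m}(\gamma)\setminus\{\gamma\}$, the walk from~$\gamma$ to~$\gamma'$ can be appended to both, so~$\gamma'$ is not a junction. The junctions therefore have no accumulation point in the compact set $N(\alpha)\cap N(\alpha')$.

\smallskip
\emph{Step 3: gluing.} For each~$\alpha$, let~$U_{\alpha}$ be a copy of~$D^2$. View~$\theta_{\alpha,n}$ as a map from the open subset $D_{n}\times D$ of~$U_{\alpha}$ to~$U_{\beta(\alpha,n)}$. Together, these maps form a partially defined self-map of $\bigsqcup U_{\alpha}$. Its forward orbits are finite, since the ranks decrease, and they follow walks, by~\eqref{eq:nest}.

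For $\gamma\in N(\alpha)$, let~$\Theta_{\alpha\gamma}$ be the composite of the maps along the walk from~$\alpha$ to~$\gamma$. It is an open immersion of an open subset of~$U_{\alpha}$ into~$U_{\gamma}$, equal to the identity if $\gamma=\alpha$. Suppose that $\gamma\ne\alpha$, and let $(m,c)$ be the label of the last edge. By~\eqref{eq:nest} and induction on the length, the domain of~$\Theta_{\alpha\gamma}$ is $\Delta\times D$, where~$\Delta$ is an open disc with an affine isomorphism $u:\Delta\to D$, and
\begin{equation}\label{eq:shape}
\Theta_{\alpha\gamma}(x,y)=\big(\lambda_{m}u(x),\ f_{c}(u(x))+w(x,y)\big)\quad\text{with } |w|<\eps.
\end{equation}

We identify two points when their orbits meet. Two identified points of the same chart~$U_{\alpha}$ have the same image under some~$\Theta_{\alpha\gamma}$, so they are equal. Suppose that the orbits of $z\in U_{\alpha}$ and $z'\in U_{\alpha'}$, with $\alpha\ne\alpha'$, first meet in~$U_{\gamma}$. Then~$\gamma$ is a junction: if the two walks had an earlier common vertex~$\beta$, the injectivity of~$\Theta_{\beta\gamma}$ would make the orbits meet in~$U_{\beta}$. Hence the identification between~$U_{\alpha}$ and~$U_{\alpha'}$ is the disjoint union, over the finitely many junctions~$\gamma$, of the isomorphisms $\Theta_{\alpha'\gamma}^{-1}\circ\Theta_{\alpha\gamma}$ between open subsets. Near a given point, this isomorphism is unchanged if~$\gamma$ is replaced by the last vertex of the orbit, which proves the cocycle condition. We obtain a smooth surface~$X$.

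\smallskip
\emph{Step 4: separatedness.} Let~$\gamma$ be a junction of~$\alpha$ and~$\alpha'$. The equation $\Theta_{\alpha\gamma}(x,y)=\Theta_{\alpha'\gamma}(x',y')$ defines a closed analytic subspace~$\Gamma$ of the product of the two domains. We must show that~$\Gamma$ is closed in $U_{\alpha}\times U_{\alpha'}$.

Suppose first that $\gamma=\alpha'$; the case $\gamma=\alpha$ is symmetric. By~\eqref{eq:shape}, on~$\Gamma$ we have
\[|u(x)|=|f_{c}(u(x))|\le\max(|y'|,\eps).\]
So, over each open set $\{|y'|<r\}$ with $r<\rho$, the coordinate~$x$ stays in a compact subset of~$\Delta$. These open sets cover $U_{\alpha}\times U_{\alpha'}$, and~$\Gamma$ is closed.

Otherwise, the two walks end with different edges, with labels $(m,c)$ and $(m',c')$, where $c\ne c'$. Write $u=u(x)$ and $u'=u'(x')$ for the affine coordinates of the two discs~$\Delta$ and~$\Delta'$. On~$\Gamma$, we have
\[\lambda_{m}u=\lambda_{m'}u'\quad\text{and}\quad|f_{c}(u)-f_{c'}(u')|<\eps.\]
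If $m=m'$, then $u=u'$ stays in a compact subset of~$D$, by Lemma~\ref{lem:strips}. If $m<m'$, then $|u|\le|\pi||u'|<\eps$, and consequently $|u'|=|f_{c'}(u')|<\eps$. The case $m>m'$ is symmetric. In every case, $x$ and~$x'$ stay in compact subsets of~$\Delta$ and~$\Delta'$, so~$\Gamma$ is closed.

\smallskip
\emph{Step 5: the embedding.} Let $\iota(\gamma)\in X$ be the origin of~$U_{\gamma}$. By~{\it iii)}, we have $\Theta_{\alpha\gamma}(\iota_{\alpha}(\gamma))=\iota_{\gamma}(\gamma)$ for $\gamma\in N(\alpha)$. Hence~$\iota$ coincides with~$\iota_{\alpha}$ on~$N(\alpha)$, and it is continuous. The orbit of the origin of~$U_{\gamma}$ is reduced to that point. Therefore~$\iota$ is injective, and $\iota(\gamma)\in U_{\alpha}$ only if there is a walk from~$\alpha$ to~$\gamma$. Thus $\iota^{-1}(U_{\alpha})$ is the compact set~$N(\alpha)$. It follows that~$\iota$ is a closed embedding over each chart, hence a closed embedding.
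\end{proof}

\begin{cor}\label{cor:omega}
If the valuation of~$k$ is non-trivial, some smooth separated $k$-analytic surface has a closed subset that is sequentially compact and not compact. If the valuation is trivial, the same holds for some Hausdorff $k$-analytic space of dimension~$3$.
\end{cor}
\begin{proof}
Apply the theorem to $\Lambda=\omega_{1}$ with its order topology. If the valuation is trivial, apply it over the field $k(\!(T)\!)$, with $|T|=1/2$. This field is a $k$-affinoid algebra, and a surface over it is a $k$-analytic space of dimension~$3$.
\end{proof}

\begin{rem}
We leave two questions open. We do not know whether the last example exists in dimension~$2$ over a trivially valued field. Nor do we know whether a Hausdorff analytic space can itself be sequentially compact without being compact.
\end{rem}

\begin{thebibliography}{LvdP95}

\bibitem[Ber93]{Ber93}
V.~G. Berkovich.
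\newblock \'Etale cohomology for non-Archimedean analytic spaces.
\newblock {\em Publ. Math. IH\'ES}, 78:5--161, 1993.

\bibitem[BGR84]{BGR84}
S.~Bosch, U.~G\"untzer, and R.~Remmert.
\newblock {\em Non-Archimedean analysis}.
\newblock Springer, Berlin, 1984.

\bibitem[CR53]{CR53}
E.~Calabi and M.~Rosenlicht.
\newblock Complex analytic manifolds without countable base.
\newblock {\em Proc. Amer. Math. Soc.}, 4:335--340, 1953.

\bibitem[Duc]{Duc}
A.~Ducros.
\newblock La structure des courbes analytiques.
\newblock Manuscript.

\bibitem[Fav15]{Fav15}
C.~Favre.
\newblock Countability properties of some Berkovich spaces.
\newblock In {\em Berkovich spaces and applications}, Lecture Notes in Math. 2119. Springer, 2015. arXiv:1103.6233.

\bibitem[Gru76]{Gru76}
G.~Gruenhage.
\newblock Infinite games and generalizations of first-countable spaces.
\newblock {\em General Topology and Appl.}, 6:339--352, 1976.

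\bibitem[HHM08]{HHM08}
D.~Haskell, E.~Hrushovski, and D.~Macpherson.
\newblock {\em Stable domination and independence in algebraically closed valued fields}.
\newblock Cambridge University Press, 2008.

\bibitem[Hoc69]{Hoc69}
M.~Hochster.
\newblock Prime ideal structure in commutative rings.
\newblock {\em Trans. Amer. Math. Soc.}, 142:43--60, 1969.

\bibitem[Hub93]{Hub93}
R.~Huber.
\newblock Continuous valuations.
\newblock {\em Math. Z.}, 212:455--477, 1993.

\bibitem[LvdP95]{LvdP95}
Q.~Liu and M.~van~der Put.
\newblock On one-dimensional separated rigid spaces.
\newblock {\em Indag. Math. (N.S.)}, 6(4):439--451, 1995.

\bibitem[Mr\'o54]{Mro54}
S.~Mr\'owka.
\newblock On completely regular spaces.
\newblock {\em Fund. Math.}, 41:105--106, 1954.

\bibitem[Poi13]{Poi13}
J.~Poineau.
\newblock Les espaces de Berkovich sont ang\'eliques.
\newblock {\em Bull. Soc. Math. France}, 141(2):267--297, 2013. arXiv:1105.0250.

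\bibitem[Ser92]{Ser92}
J.-P. Serre.
\newblock {\em Lie algebras and Lie groups}, Lecture Notes in Math. 1500.
\newblock Springer, Berlin, 1992.

\bibitem[Sim15]{Sim15}
P.~Simon.
\newblock Rosenthal compacta and NIP formulas.
\newblock {\em Fund. Math.}, 231:81--92, 2015. arXiv:1407.5761.

\bibitem[Tem15]{Tem15}
M.~Temkin.
\newblock Introduction to Berkovich analytic spaces.
\newblock In {\em Berkovich spaces and applications}, Lecture Notes in Math. 2119. Springer, 2015. arXiv:1010.2235.

\bibitem[Tod07]{Tod07}
S.~Todorcevic.
\newblock {\em Walks on ordinals and their characteristics}.
\newblock Birkh\"auser, Basel, 2007.

\end{thebibliography}

\end{document}
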